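# A short proof of the capacity formula for LQG control systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahangiri and Talebi proved that the capacity of a partially observed linear Gaussian system under a quadratic control cost equals a log-determinant program, which Rips and Sabag had shown to be an upper bound. We give a simpler proof by turning every feasible point of the program directly into a code. The linear matrix inequality of the program defines a stationary Gaussian recursion, and the encoder runs this recursion from a randomly initialized Kalman filter. The proof uses no property of optimizers, no Riccati equation for the receiver, no closed-loop detectability and no warm-up phase.

## 1. Introduction

A controller steers a linear Gaussian system within a quadratic cost budget. It also uses its inputs to send a message to an observer of the outputs. The largest reliable rate is the *capacity* of the system. When the state is not penalized, this is the feedback capacity of a MIMO Gaussian channel with colored noise and intersymbol interference.

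### Previous results

Cover and Pombra [1] gave a multi-letter formula for Gaussian feedback capacity. Convex programs for special state-space channels are due to Gattami [2], Rawat and Elia [3], and Sabag, Kostina and Hassibi [4]. The general state-space channel with a power constraint was treated in [5], subject to a detectability condition on the optimizer. Rips and Sabag [6] extended the upper bound to control costs and proved it tight for nondegenerate scalar systems.

Jahangiri and Talebi [7, Theorem 1] proved that this bound is tight in general. Theirs is the only proof of the general theorem that I know. The later work of Fay and Sabag [8] concerns scalar additive-noise channels and takes the capacity formula as its starting point.

The proofs in [4–7] follow the receiver's Kalman filter and show that its error covariance converges to an optimizer of the program. In [7] this requires four ingredients:

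1. a regularized program, and a limit that removes the regularization;
2. a perturbation argument producing an optimizer at which the Riccati inequality is an equality;
3. an invariant-subspace argument showing that the resulting closed loop is detectable;
4. a warm-up phase, combined with a convergence theorem for Riccati recursions started above their limit.

### What is new

The theorem is that of [7]. The new contribution is the achievability proof, which replaces all four ingredients by two observations.

* **The matrix in the linear matrix inequality is a covariance.** Its positivity lets the encoder split off from the next state a vector with the same law as the current one, independent of everything else the receiver can have learned. This gives an exactly stationary recursion, whether or not the Riccati inequality is tight.
* **The recursion can start in its stationary law.** The encoder cannot choose the initial state of the plant, but it can choose the initial state of its own filter. The filter is stable, so the resulting mismatch has bounded relative entropy and does not affect the average cost.

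Section 3 replaces Lemmas 1–6 of [7] and includes the coding argument that [7] cites. Section 4 reproves the converse, which [7] cites from [6]. Beyond basic information theory, we use only the textbook filtering and control facts that define the constants in the theorem.

Several ideas are borrowed. The form of the input follows the policy in [6]. Random coding over the Gaussian randomness of a linear feedback scheme is from [1]. Putting information in an encoder's initial state goes back to Schalkwijk and Kailath [9] and Elia [10]. In [8], initial inputs are used to put the message in a mismatch between state estimates.

## 2. Setting and statement

Logarithms are natural, $|a|_X^2=a^TXa$, and $y^i=(y_1,\dots,y_i)$. The system is

$$s_{i+1}=Fs_i+Gx_i+w_i,\qquad y_i=Hs_i+Jx_i+v_i\in\mathbb R^l .$$

The pairs $(w_i,v_i)$ are i.i.d. centered Gaussian with covariance $\begin{pmatrix}W&L\\L^T&V\end{pmatrix}$, where $V\succ0$. They are independent of $s_1\sim\mathcal N(0,\Sigma_1)$, and $\Sigma_1\succeq0$ is arbitrary.

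A *policy* chooses $x_i$ as a function of $y^{i-1}$ and of a random element $\theta$ independent of $(s_1,w,v)$. Given $Q\succeq0$ and $R\succ0$, its cost is

$$\mathcal J_n=\frac1n\,\mathbb E\Big[\sum_{i=1}^{n+1}|s_i|_Q^2+\sum_{i=1}^n|x_i|_R^2\Big].$$

The expression in [7] differs from this by a policy-independent $o(1)$, which affects nothing below.

A *code of rate $r$* is a policy in which $\theta$ is a message uniform on $\lceil e^{nr}\rceil$ values, together with a decoder that sees $y^n$. The capacity $C(p)$ is the supremum of the rates of codes with vanishing error probability and $\mathcal J_n\le p$ for all large $n$. We also write $C_n(p)$ for the supremum, over policies with $\mathcal J_n\le p$, of the normalized directed information

$$\frac1nI(x^n\to y^n)=\frac1n\sum_{i=1}^n I(x^i;y_i\mid y^{i-1}).$$

As in [7], we assume that:

* $(F,H)$ is detectable;
* $\big(F-LV^{-1}H,\ (W-LV^{-1}L^T)^{1/2}\big)$ is stabilizable;
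* $(F,G)$ is stabilizable, or $Q=0$.

Assumptions 5 and 6 of [7] are not used.

### The Kalman filter

The following facts are standard [11]. Under any policy, the estimate $\hat s_i=\mathbb E[s_i\mid\theta,y^{i-1}]$ satisfies $\hat s_1=0$ and

$$\hat s_{i+1}=F\hat s_i+Gx_i+K_{p,i}\hat e_i,\qquad y_i=H\hat s_i+Jx_i+\hat e_i,\tag{1}$$

where $\hat e_i\sim\mathcal N(0,\Psi_i)$ is independent of $(\theta,y^{i-1})$. The matrices $\Sigma_i=\operatorname{Cov}(s_i-\hat s_i)$, $K_{p,i}$ and $\Psi_i\succeq V$ do not depend on the policy. They converge to limits $\Sigma$, $K_p$ and $\Psi$, and

$$A=F-K_pH$$

has spectral radius less than one.

A filter started with error covariance $\Sigma$ is stationary. That is, if $z_1\sim\mathcal N(0,\Sigma)$ is independent of $(w,v)$ and

$$z_{i+1}=Az_i+w_i-K_pv_i,\tag{2}$$

then every $z_i$ has covariance $\Sigma$, and the vectors $Hz_i+v_i$ are i.i.d. $\mathcal N(0,\Psi)$.

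### The control cost

For $X\succeq0$, put

$$\Theta_X=R+G^TXG,\qquad K_X=\Theta_X^{-1}G^TXF,\qquad \rho(X)=Q+F^TXF-K_X^T\Theta_XK_X,$$

and let $g_X(s,x)=|x+K_Xs|^2_{\Theta_X}$. Completing the square gives

$$|s|_Q^2+|x|_R^2+|Fs+Gx|_X^2=|s|^2_{\rho(X)}+g_X(s,x).\tag{3}$$

The iterates $E_0=Q$, $E_{k+1}=\rho(E_k)$ increase to a limit $E=\rho(E)$ [12]. This limit is the stabilizing solution when $(F,Q)$ is detectable, and it is $0$ when $Q=0$. Write $K=K_E$ and $\Theta=\Theta_E$; these are $K_{\mathtt{LQR}}$ and $\Psi_{\mathtt{LQR}}$ in [7]. Put

$$\mathcal J^*=\operatorname{Tr}(EK_p\Psi K_p^T)+\operatorname{Tr}(Q\Sigma).$$

For a policy of finite cost, orthogonality gives

$$\mathbb E|s_i|_Q^2=\mathbb E|\hat s_i|_Q^2+\operatorname{Tr}(Q\Sigma_i),\qquad 
\mathbb E|\hat s_{i+1}|_X^2=\mathbb E|F\hat s_i+Gx_i|_X^2+\operatorname{Tr}(XK_{p,i}\Psi_iK_{p,i}^T).$$

Apply (3) to $(\hat s_i,x_i)$ and sum over $i$, once with $X=E_{n-i}$ and once with $X=E\succeq Q$. The sums telescope to the usual formulas

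$$\mathcal J_n=\mathcal J^*+o(1)+\frac1n\sum_{i=1}^n\mathbb E\,g_{E_{n-i}}(\hat s_i,x_i),\tag{4}$$

$$\mathcal J_n\le\mathcal J^*+o(1)+\frac1n\sum_{i=1}^n\mathbb E|x_i+K\hat s_i|_\Theta^2.\tag{5}$$

The $o(1)$ terms do not depend on the policy. In particular, rate zero is achievable whenever $p>\mathcal J^*$.

### The program

Let

$$\Upsilon=\begin{pmatrix}\hat\Sigma&\Gamma^T\\ \Gamma&\Pi\end{pmatrix},\qquad 
S=\begin{pmatrix}F&G\\H&J\end{pmatrix},\qquad 
N=\begin{pmatrix}K_p\\I\end{pmatrix}\Psi\begin{pmatrix}K_p\\I\end{pmatrix}^T,$$

and define

$$\Lambda(\Upsilon)=S\Upsilon S^T+N-\operatorname{diag}(\hat\Sigma,0),\qquad 
c(\Upsilon)=\operatorname{Tr}\big(\Theta\,[K\ \ I]\,\Upsilon\,[K\ \ I]^T\big).$$

The lower right block of $\Lambda(\Upsilon)$ is $\Psi_y=[H\ \ J]\,\Upsilon\,[H\ \ J]^T+\Psi$. The objective is the concave function

$$f(\Upsilon)=\frac12\log\frac{\det\Psi_y}{\det\Psi}.$$

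**Theorem 1** (Jahangiri–Talebi). *For every $p>\mathcal J^*$,*

$$C(p)=\lim_{n\to\infty}C_n(p)=\max\big\{f(\Upsilon):\ \Upsilon\succeq0,\ \ \Lambda(\Upsilon)\succeq0,\ \ c(\Upsilon)\le p-\mathcal J^*\big\}.\tag{6}$$

This is the program of [7, Theorem 1], in the stacked form also used there.

## 3. Achievability

**Proposition 2.** *If $\Upsilon\succeq0$, $\Lambda(\Upsilon)\succeq0$ and $p>\mathcal J^*+c(\Upsilon)$, then $C(p)\ge f(\Upsilon)$.*

### Step 1. A stationary recursion

Let $(\xi,u)\sim\mathcal N(0,\Upsilon)$. Since $\Lambda(\Upsilon)\succeq0$, we may also take *independent* vectors

$$\xi'\sim\mathcal N(0,\hat\Sigma),\qquad(\delta,\eta)\sim\mathcal N(0,\Lambda(\Upsilon)).$$

By the definition of $\Lambda$, the vector $\zeta=(\xi'+\delta,\ \eta)$ has covariance $S\Upsilon S^T+N$. Gaussian regression, which is valid for singular covariances too, gives matrices $D,D'$ such that

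$$u=D\xi+m,\qquad \xi'=D'\zeta+m'.$$

Here $m$ and $m'$ are centered Gaussian, $m$ is independent of $\xi$, and $m'$ is independent of $\zeta$.

A *seed* is a sequence $\omega=(\xi_1,m_1,m_1',m_2,m_2',\dots)$ of independent vectors, with $\xi_1$, $m_i$, $m_i'$ distributed as $\xi$, $m$, $m'$. Given a seed and any sequence $e_1,e_2,\ldots\in\mathbb R^l$, define

$$u_i=D\xi_i+m_i,\qquad 
\zeta_i=S\begin{pmatrix}\xi_i\\u_i\end{pmatrix}+\begin{pmatrix}K_p\\I\end{pmatrix}e_i,\qquad 
\xi_{i+1}=D'\zeta_i+m_i'.\tag{7}$$

Define $(\delta_i,\eta_i)$ by $\zeta_i=(\xi_{i+1}+\delta_i,\ \eta_i)$. Thus

$$\xi_{i+1}+\delta_i=F\xi_i+Gu_i+K_pe_i,\qquad \eta_i=H\xi_i+Ju_i+e_i.\tag{8}$$

Call $e$ *white* if it is i.i.d. $\mathcal N(0,\Psi)$ and independent of $\omega$.

**Lemma 3.** *If $e$ is white, then $(\xi_i,u_i)\sim\mathcal N(0,\Upsilon)$ for every $i$, and the pairs $(\delta_i,\eta_i)$ are i.i.d. $\mathcal N(0,\Lambda(\Upsilon))$.*

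*Proof.* Suppose that $\xi_i\sim\mathcal N(0,\hat\Sigma)$ is independent of $(\delta^{i-1},\eta^{i-1})$, as holds for $i=1$. The vectors $m_i,e_i,m_i'$ are independent of each other and of $(\xi_i,\delta^{i-1},\eta^{i-1})$. The three equations in (7) therefore show in turn that $(\xi_i,u_i)$ has the law of $(\xi,u)$, that $\zeta_i$ has the law of $\zeta$, and that $(\zeta_i,\xi_{i+1})$ has the law of $(\zeta,\xi')$.

Hence $(\xi_{i+1},\delta_i,\eta_i)$ has the law of $(\xi',\delta,\eta)$. This triple is a function of $(\xi_i,m_i,e_i,m_i')$, so it is independent of $(\delta^{i-1},\eta^{i-1})$. Thus $\xi_{i+1}$, the new pair and the past are mutually independent, and the induction continues. ∎

### Step 2. The encoder

The encoder holds a seed $\omega$. Both terminals know an independent vector $\sigma\sim\mathcal N(0,\Sigma)$, which will be fixed with the codebook in Step 4. The encoder runs the steady-state Kalman filter from an artificial initial state:

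$$q_1=\xi_1-\sigma,\qquad e_i=y_i-Hq_i-Jx_i,\qquad q_{i+1}=Fq_i+Gx_i+K_pe_i.\tag{9}$$

It feeds the residuals $e_i$ into (7) and applies the input

$$x_i=u_i-K(q_i-\xi_i).\tag{10}$$

This is a policy with $\theta=(\omega,\sigma)$, since $q_i$, $\xi_i$ and $u_i$ depend only on $\theta$ and $y^{i-1}$.

*The outputs.* Put $b_i=q_i-\xi_i$. Subtracting (8) from (9) and using (10) gives

$$b_1=-\sigma,\qquad b_{i+1}=(F-GK)b_i+\delta_i,\qquad y_i=(H-JK)b_i+\eta_i.$$

The receiver removes the known contribution of $\sigma$ from $y_i$ and obtains

$$\bar y_i=\eta_i+\sum_{j<i}(H-JK)(F-GK)^{i-1-j}\delta_j.\tag{11}$$

By (7) and (8), $\bar y_i$ equals $e_i$ plus a fixed linear function of $(\omega,e^{i-1})$.

*The residuals.* The filter error $s_i-q_i$ obeys the recursion (2), starting from $\sigma+(s_1-\xi_1)$. Let $z_i$ solve (2) with $z_1=\sigma$. Then

$$s_i-q_i=z_i+A^{i-1}(s_1-\xi_1).\tag{12}$$

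Since $e_i=H(s_i-q_i)+v_i$, it follows that

$$e_i=e_i^\circ+d_i,\qquad\text{where}\quad e_i^\circ=Hz_i+v_i,\quad d_i=HA^{i-1}(s_1-\xi_1).\tag{13}$$

The sequence $e^\circ$ is i.i.d. $\mathcal N(0,\Psi)$. It is a function of $(\sigma,w,v)$, so it is independent of $(s_1,\omega)$. Thus the residuals are white up to a term $d_i$ that decays geometrically in $L^2$.

### Step 3. The cost

By (10),

$$x_i+K\hat s_i=(u_i+K\xi_i)+K(\hat s_i-q_i).$$

The second term vanishes in $L^2$. Indeed, $q_i$ is a function of $(\theta,y^{i-1})$, so orthogonality and (12) give

$$\mathbb E|\hat s_i-q_i|^2=\mathbb E|s_i-q_i|^2-\operatorname{Tr}\Sigma_i\ \longrightarrow\ \operatorname{Tr}\Sigma-\operatorname{Tr}\Sigma=0.$$

For the first term, note that (7) is linear and time invariant. So there are matrices $T_k$ and linear functions $a_i$ such that

$$u_i+K\xi_i=\Big(a_i(\omega)+\sum_{j<i}T_{i-j}e^\circ_j\Big)+\sum_{j<i}T_{i-j}d_j .$$

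By Lemma 3, the bracket has mean squared $\Theta$-norm exactly $c(\Upsilon)$ for every $i$. Its summands are independent and centered, so $\sum_k\operatorname{Tr}(\Theta T_k\Psi T_k^T)\le c(\Upsilon)$. As $\Theta,\Psi\succ0$, this forces $T_k\to0$. Since $\sum_j\|d_j\|_{L^2}<\infty$, the last sum tends to zero in $L^2$ by dominated convergence.

Hence $\mathbb E|x_i+K\hat s_i|^2_\Theta\to c(\Upsilon)$, and (5) gives

$$\limsup_{n\to\infty}\mathcal J_n\le\mathcal J^*+c(\Upsilon)<p.\tag{14}$$

### Step 4. The code

We may assume $f(\Upsilon)>0$. Fix $0<r<r'<f(\Upsilon)$. Draw a codebook of $\lceil e^{nr}\rceil$ independent seeds. The encoder uses the seed indexed by the message.

*White residuals.* First compute $\bar y^n$ with $e^\circ$ in place of $e$. By (11), $\bar y^{i-1}$ and $\bar y_i-\eta_i$ are functions of $(\delta^{i-1},\eta^{i-1})$. Lemma 3 then gives

$$h(\bar y_i\mid\bar y^{i-1})\ge h(\bar y_i\mid\delta^{i-1},\eta^{i-1})=h(\eta).$$

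Given $\omega$, the map from the residuals to $\bar y^n$ is affine and unit triangular, so $h(\bar y^n\mid\omega)=nh(e_1^\circ)$. Since $\operatorname{Cov}\eta=\Psi_y$, we obtain

$$I(\omega;\bar y^n)\ge nf(\Upsilon).$$

Let $\imath(\omega,\bar y^n)$ be the logarithm of the ratio of the conditional density of $\bar y^n$ given $\omega$ to its marginal density. Both densities are nondegenerate Gaussian. So $\imath$ equals $I(\omega;\bar y^n)$ plus half the difference of two $\chi^2_{nl}$ variables, and its variance is at most $2nl$.

The decoder outputs the unique message whose seed has $\imath>nr'$, if there is one. By Chebyshev's inequality, the true seed fails this test with probability $O(1/n)$. Any other seed is independent of $\bar y^n$, so it has $\mathbb E\exp(\imath)=1$ and passes with probability at most $e^{-nr'}$. The error probability is therefore

$$\varepsilon_n^\circ\le O(1/n)+e^{-n(r'-r)}\longrightarrow0.$$

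*True residuals.* Keep the same decoder, and let $\varepsilon_n$ be its true error probability. The error event is determined by the codebook, the message and the residuals. Condition on the codebook, the message and $s_1$. By (13), the true and white residuals are then Gaussian with the same covariance, and their means differ by $d^n$. So the relative entropy of the true joint law with respect to the white one is at most

$$\kappa=\frac12\sum_{i=1}^\infty\mathbb E|d_i|^2_{\Psi^{-1}}<\infty .$$

The data processing inequality, applied to the indicator of an error, gives

$$\varepsilon_n\log(1/\varepsilon_n^\circ)\le\kappa+\log2.$$

Hence $\varepsilon_n\to0$.

*Fixing the randomness.* Regard the cost and the error probability as functions of the codebook and $\sigma$. By (14) and Markov's inequality, the probability that the cost exceeds $p$ is bounded away from $1$ for large $n$. The probability that the error probability exceeds $\sqrt{\varepsilon_n}$ is at most $\sqrt{\varepsilon_n}$. So for all large $n$ some realization avoids both events. This is a deterministic code of rate $r$, which proves Proposition 2. ∎

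## 4. The converse and the proof of Theorem 1

The upper bound is due to Rips and Sabag [6], following [4, 5]. We include a proof for completeness.

**Lemma 4.** *There is a constant $\beta$, depending only on the system, such that if $\Upsilon,N'\succeq0$ and $S\Upsilon S^T+N'\succeq\operatorname{diag}(\hat\Sigma,0)$, then*

$$\operatorname{Tr}\Upsilon\le\beta(\operatorname{Tr}\Pi+\operatorname{Tr}N').$$

*Moreover, the maximum in (6) is attained.*

*Proof.* Let $Z=[I\ \ {-K_p}]$ and $B=G-K_pJ$, so that $ZS=[A\ \ B]$. Choose $\gamma>1$ such that $\sqrt\gamma A$ has spectral radius less than one. Multiplying the hypothesis by $Z$ and $Z^T$ gives

$$\hat\Sigma\preceq[A\ \ B]\,\Upsilon\,[A\ \ B]^T+ZN'Z^T\preceq\gamma A\hat\Sigma A^T+\tfrac{\gamma}{\gamma-1}B\Pi B^T+ZN'Z^T .$$

Iterating this inequality proves the bound.

Now let $\Upsilon$ be feasible in (6), and let $(\xi,u)\sim\mathcal N(0,\Upsilon)$. The upper left block of $\Lambda(\Upsilon)\succeq0$ gives $\mathbb E|\xi|_E^2\le\mathbb E|F\xi+Gu|_E^2+\mathcal J^*$. Then (3) with $X=E$ yields $\operatorname{Tr}(R\Pi)\le c(\Upsilon)+\mathcal J^*\le p$. By the first part, the feasible set is bounded. It is also closed and contains $0$. ∎

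**Proposition 5.** *For any sequence of policies with $\mathcal J_n\le p$, there is a feasible $\Upsilon$ in (6) with $\limsup_n\frac1nI(x^n\to y^n)\le f(\Upsilon)$.*

*Proof.* For the policy of length $n$, let

$$\Upsilon_i=\mathbb E\operatorname{Cov}\big((\hat s_i,x_i)\mid y^{i-1}\big),$$

with diagonal blocks $\hat\Sigma_i$ and $\Pi_i$. Define $N_i$ like $N$, using $K_{p,i}$ and $\Psi_i$, so that $N_i\to N$. By (1) and the law of total covariance,

$$S\Upsilon_iS^T+N_i=\mathbb E\operatorname{Cov}\big((\hat s_{i+1},y_i)\mid y^{i-1}\big)\succeq\mathbb E\operatorname{Cov}\big((\hat s_{i+1},y_i)\mid y^{i}\big)=\operatorname{diag}(\hat\Sigma_{i+1},0).$$

Write $\langle\cdot\rangle_k$ for the average over $1\le i\le k$. Since $\hat\Sigma_1=0$, for every $k\le n$ we have

$$S\langle\Upsilon_i\rangle_kS^T+\langle N_i\rangle_k\succeq\operatorname{diag}(\langle\hat\Sigma_i\rangle_k,0).\tag{15}$$

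The cost constraint gives $\operatorname{Tr}(R\langle\Pi_i\rangle_n)\le p$. So Lemma 4, applied to (15) with $k=n$, gives

$$\sum_{i=1}^n\operatorname{Tr}\Upsilon_i=O(n).\tag{16}$$

Now take $k=n-\lceil\sqrt n\,\rceil$. By (16), we can pass to a subsequence along which $\frac1nI(x^n\to y^n)$ tends to its upper limit and $\langle\Upsilon_i\rangle_k$ tends to some $\Upsilon\succeq0$. By (15), $\Lambda(\Upsilon)\succeq0$.

*Cost.* In (4), drop the terms with $i>k$ and subtract from each $(\hat s_i,x_i)$ its conditional mean given $y^{i-1}$. Neither operation increases the sum, because each $g_X$ is a nonnegative quadratic form. Also $E_{n-i}\to E$ uniformly over $i\le k$. With (16), this gives $c(\Upsilon)\le p-\mathcal J^*$.

*Rate.* Gaussian laws maximize entropy for a given covariance, so

$$I(x^i;y_i\mid y^{i-1})=h(y_i\mid y^{i-1})-h(\hat e_i)\le\frac12\log\frac{\det\big([H\ \ J]\Upsilon_i[H\ \ J]^T+\Psi_i\big)}{\det\Psi_i}.$$

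Since $\Psi_i\to\Psi\succ0$, the right side is at most $f(\Upsilon_i)+\alpha_i$, where $\alpha_i\to0$ does not depend on the policy. By (16), $f(\Upsilon_i)=O(\log n)$ uniformly in $i$. Using concavity on the first $k$ terms gives

$$I(x^n\to y^n)\le k\,f(\langle\Upsilon_i\rangle_k)+O(\sqrt n\log n)+o(n).$$

Divide by $n$ and pass to the limit. ∎

**Proof of Theorem 1.** Let $\Upsilon$ attain the maximum in (6), and let $0<t<1$. Then

$$\Lambda(t\Upsilon)=t\Lambda(\Upsilon)+(1-t)N\succeq0,\qquad c(t\Upsilon)\le t(p-\mathcal J^*)<p-\mathcal J^*.$$

Proposition 2 gives $C(p)\ge f(t\Upsilon)$. Letting $t\to1$ gives $C(p)\ge f(\Upsilon)$.

For a code with message $\theta$, (1) shows that

$$I(\theta;y^n)=h(y^n)-\sum_{i=1}^nh(\hat e_i)=I(x^n\to y^n).$$

Fano's inequality and Proposition 5 now give

$$f(\Upsilon)\le C(p)\le\liminf_nC_n(p)\le\limsup_nC_n(p)\le f(\Upsilon).\qquad∎$$

Taking $Q=0$ and $R=I$ gives $K=0$, $\mathcal J^*=0$ and $c(\Upsilon)=\operatorname{Tr}\Pi$. This recovers the feedback capacity of MIMO Gaussian channels with colored noise and intersymbol interference [7, Corollary 1].
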